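\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PS}{\textnormal{PS}}
\newcommand{\QFC}{\textnormal{QFC}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathscr{F}}

\title{Compositional truth in uncountable models:\\ definability and the Tarski boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotlarski, Krajewski, and Lachlan proved that every countable recursively saturated model of Peano Arithmetic carries a compositional truth predicate. We determine what it takes to drop countability. First, their theorem extends to the models of countable cofinality of an arithmetical theory $U$ exactly when $U$ proves all arithmetical consequences of $\CT_0$, that is, of compositional truth with the axiom that propositional tautologies are true. Second, if $U$ is any extension of $\PA$ in a countable language, then all models of $U$ carry a compositional truth predicate exactly when $U$ defines one with a parameter. Both results come from one construction, carried out in ZFC: every countable expansion of a model of $\PA$ has an elementary extension in which all compositional truth predicates are definable.
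\end{abstract}

\section{Introduction}

Adding a truth predicate to a theory can have two effects. The extended theory may prove new theorems in the old language, and it may rule out some of the old models. Both effects are usually measured over Peano Arithmetic, $\PA$. The basic example is $\CT^-$, which says that a new predicate $T$ obeys Tarski's clauses for arithmetical sentences and assumes no induction for $T$. An interpretation of $T$ in a model of $\CT^-$ is called a truth class.

The first effect has been charted in detail. The theory $\CT^-$ is conservative over $\PA$ \cite{kkl}. Many of its natural extensions are not, and a remarkable number of them coincide with $\CT_0$, the extension by $\Delta_0$-induction for $T$. Wcisło \cite{wcislo} obtained $\CT_0$ from the assumptions that all propositional tautologies are true and that $T$ is correct on quantifier-free sentences. Cieśliński \cite{cies26} has recently shown that the first assumption suffices.

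In countable models, the second effect reduces to the first. By Lachlan's theorem \cite{lachlan} and resplendence, a countable nonstandard model of $\PA$ expands to a given recursive extension of $\CT^-$ iff it is recursively saturated and satisfies the arithmetical consequences of that extension. Uncountable models behave differently. Smith \cite{smith} extracted from every truth class an undefinable set whose bounded parts are all coded. Hence the recursively saturated models without such sets, constructed by Kaufmann \cite{kaufmann} and Shelah \cite{shelah}, have no truth class. Łełyk and Wcisło \cite{lw} strengthened Smith's theorem by extracting an inductive partial truth predicate.

These arguments restrict certain sets derived from a truth class, but they do not say what the truth class itself can be. They also give no obstruction in recursively saturated models of countable cofinality, since these always have inductive partial truth predicates (see \cite{lw}). We therefore ask what a theory has to say in order to guarantee that its uncountable models have truth classes. We prove two exact answers.
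\begin{itemize}
\item Let $U \supseteq \PA$ be an arithmetical theory. All recursively saturated models of $U$ of countable cofinality have truth classes iff $U$ proves the arithmetical consequences of $\CT_0$ (Theorem \ref{th_cofinality}).
\item Let $U \supseteq \PA$ be a theory in any countable language. All models of $U$ have truth classes iff $U$ defines a truth class with a parameter. The same holds for truth classes satisfying any given additional axiom (Theorem \ref{th_beth}).
\end{itemize}

The first result gives a new reason for the special role of $\CT_0$. The question mentions only the compositional axioms, and yet the answer is $\CT_0$. The second is a no-go theorem: any method which produces a truth class in every model of a theory, however much choice or transfinite recursion it uses, can be replaced by a first-order definition. Its closest predecessors are theorems of Kossak \cite{kossak} and of Łełyk and Wcisło \cite{universal}, which find a definable \emph{partial} truth predicate in the models of any theory that imposes recursive saturation.

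\section{Preliminaries}

\subsection{Arithmetic}

We formulate $\PA$ in the language $\{0,S,+,\times\}$ and refer to \cite{kaye} for its model theory and for the coding of syntax.

\begin{convention} \
\begin{itemize}
\item Formulae are identified with their codes. The primitive logical symbols are $\neg,\vee,\exists$. The numeral of $x$ is $\num{x}$, and the value of a closed term $t$ is $t^\circ$.
\item We write $j \in e$ if the $j$-th binary digit of $e$ is $1$. We write $(s)_j$ for the $j$-th entry of the sequence coded by $s$. This function is total, and $(s)_j \leq s$.
\item A theory or structure \df{over $\PA$} has a one-sorted countable language containing that of arithmetic, and it contains or satisfies $\PA$. No induction is assumed for the additional symbols.
\item Definability in a structure allows parameters. A structure is \df{recursively saturated} if it realises every finitely satisfiable r.e.\ set of formulae with finitely many nonlogical symbols, free variables, and parameters.
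\item Cofinal extensions are elementary and need not be proper.
\end{itemize}
\end{convention}

\begin{definition}
The theory $\CT^-$ consists of $\PA$, the statement that $T$ holds only of arithmetical sentences, and the universal closures of the following clauses.
\begin{enumerate}
\item $T(s=t) \equiv s^\circ = t^\circ$, for closed terms $s,t$.
\item $T\neg\phi \equiv \neg T\phi$, for sentences $\phi$.
\item $T(\phi\vee\psi) \equiv T\phi \vee T\psi$, for sentences $\phi,\psi$.
\item $T\exists v\,\phi \equiv \exists x\, T\phi(\num{x})$, for formulae $\phi$ with at most $v$ free.
\item $T\phi(\bar s) \equiv T\phi(\bar t)$, whenever these are sentences and $\bar s,\bar t$ are sequences of closed terms with the same values.
\end{enumerate}
If $(M,T)\models\CT^-$, we call $T$ a \df{truth class} on $M$. A truth class on a structure over $\PA$ is a truth class on its arithmetical part. Adding to $\CT^-$ induction for $\Delta_0$ formulae containing $T$ gives $\CT_0$, and adding induction for all formulae gives $\CT$.
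\end{definition}

We need four classical results. For the first three see \cite{kaye}; the last one is from \cite{ss}.

\begin{theorem}\label{th_classical}
Let $M\models\PA$.
\begin{enumerate}
\item \textnormal{(Lachlan)} If $M$ is nonstandard and has a truth class, then it is recursively saturated.
\item \textnormal{(Barwise--Schlipf, Ressayre)} If $M$ is countable and recursively saturated, then it expands to a model of any recursive theory in a finite language which is consistent with $\Th(M)$.
\item \textnormal{(Gaifman)} If $M\preceq N$ and $K=\{b\in N \mid b\leq a \text{ for some } a\in M\}$, then $M\preceq K\preceq N$.
\item \textnormal{(Smoryński--Stavi)} If $M$ is recursively saturated, then so are its cofinal extensions.
\end{enumerate}
\end{theorem}

\subsection{The Tarski boundary}

The Tarski boundary separates the extensions of $\CT^-$ which are conservative over $\PA$ from those which are not. The principle of \df{propositional soundness}, $\PS$, says that $T$ holds of every arithmetical sentence which is a propositional tautology. A set $Z\subseteq M$ is a \df{class} if $Z\cap[0,a)$ is coded in $M$ for every $a\in M$. Despite its name, a truth class need not be a class.

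\begin{theorem}\label{th_ct0}
For $(M,T)\models\CT^-$, the following are equivalent.
\begin{enumerate}
\item $(M,T)\models\CT_0$.
\item $T$ is a class.
\item In $(M,T)$, every sentence provable in $\PA$ from true premises is true.
\item $(M,T)\models\PS$.
\end{enumerate}
\end{theorem}

The equivalence of 1 and 2 is elementary. For 3 see \cite{kotlarski86,cies10,lelyk}. Item 4 is the theorem of \cite{cies26}, which continues \cite{ep,wcislo}; we use it only to rephrase our results. The arithmetical consequences of $\CT_0$ are axiomatised by $\omega$ iterations of uniform reflection over $\PA$ \cite{kotlarski86,lelyk}. In particular, they include the consistency of $\PA$.

The next fact follows by the method of Kotlarski \cite{kotlarski83} and Schmerl \cite{schmerl} for extending sets to cofinal extensions. We give the short proof in Appendix B.

\begin{proposition}\label{prop_cofinal}
If $M$ expands to a model of $\CT_0$, then so does every cofinal extension of $M$.
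\end{proposition}

\subsection{Disjunctions with stopping conditions}

Given coded sequences of formulae $(\alpha_n)_{n\leq c}$ and $(\beta_n)_{n\leq c}$, put
\[
D_c=\alpha_c\wedge\beta_c,\qquad D_n=(\alpha_n\wedge\beta_n)\vee(\neg\alpha_n\wedge D_{n+1}).
\]
The formula $D_0$ is the \df{disjunction of the $\beta_n$ with stopping conditions $\alpha_n$} \cite{kw}. Suppose that all these formulae are sentences, $T$ is a truth class, and $r$ is a standard number which is the least $n$ with $T\alpha_n$. Finitely many applications of the compositional axioms then give
\begin{equation}\label{eq_stop}
TD_0\equiv T\beta_r.
\end{equation}
This forces on every truth class a weak form of being a class.

\begin{definition}
A set $Z\subseteq M$ is \df{sequentially coded} if for every $s\in M$ there is $e\in M$ such that for all standard $j$ we have $(s)_j\in Z$ iff $j\in e$.
\end{definition}

\begin{proposition}[Essentially Smith \cite{smith}]\label{prop_smith}
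Every truth class on a nonstandard model of $\PA$ is sequentially coded.
\end{proposition}

\begin{proof}
We use Lachlan's rank argument in the form given in \cite{kw}. Fix $(M,T)\models\CT^-$, an element $s$, and a nonstandard $c$. Let $\phi_j$ be $(s)_j$ if this is a sentence, and $0\neq0$ otherwise. For $n\leq c$ and a formula $\gamma(x)$, put
\[
\beta_n(x)=\bigwedge_{j\leq n}(\num{j}\in x\equiv\phi_j),\qquad
\alpha_n[\gamma]=\neg\bigl(\exists x\,\gamma\wedge\forall x\,(\gamma\rightarrow\beta_n)\bigr).
\]
By recursion in $M$, let $\gamma_0$ be $x=x$, and let $\gamma_{d+1}$ be the disjunction of the $\beta_n$ with stopping conditions $\alpha_n[\gamma_d]$. Write $\gamma^T$ for $\{a\in M\mid T\gamma(\num{a})\}$.

For standard $n$, the set $\beta_n^T$ consists of those $e$ for which $j\in e\equiv T\phi_j$ holds for all $j\leq n$. These sets are nonempty and decreasing, and we have to show that they have a common element. Moreover, $T\alpha_n[\gamma]$ fails iff $\emptyset\neq\gamma^T\subseteq\beta_n^T$.

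If there is no common element, then for each $d\in M$ there is a least standard $r(d)$ with $T\alpha_{r(d)}[\gamma_d]$. By \eqref{eq_stop}, we have $\gamma_{d+1}^T=\beta_{r(d)}^T$, so $r(d+1)>r(d)$. Then $r(c)>r(c-1)>\cdots$ is an infinite descending sequence of natural numbers, which is impossible.
\end{proof}

\section{The main results}

We first describe the theories for which the Kotlarski--Krajewski--Lachlan theorem extends from countable models to models of countable cofinality.

\begin{theorem}\label{th_cofinality}
For a theory $U\supseteq\PA$ in the language of arithmetic, the following are equivalent.
\begin{enumerate}
\item Every recursively saturated model of $U$ of countable cofinality has a truth class.
\item Every such model has a truth class satisfying $\PS$.
\item $U$ proves all arithmetical consequences of $\CT_0$.
\end{enumerate}
\end{theorem}

With no restriction on cofinality, only a definition of truth is enough. For a sentence $\sigma$ in the language of $\CT^-$, let $\sigma[\tau(\cdot,y)]$ be the result of replacing each $T(t)$ in $\sigma$ with $\tau(t,y)$.

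\begin{theorem}\label{th_beth}
Let $U$ be a theory over $\PA$. Let $\sigma$ be a sentence in the language of $\CT^-$ such that $\PA+\sigma\vdash\CT^-$. The following are equivalent.
\begin{enumerate}
\item The arithmetical part of every model of $U$ expands to a model of $\sigma$.
\item This holds for the recursively saturated models of $U$ of cardinality $\aleph_1$.
\item There is a formula $\tau(x,y)$ in the language of $U$ such that $U\vdash\exists y\,\sigma[\tau(\cdot,y)]$.
\end{enumerate}
\end{theorem}

Since $\CT^-$ is finitely axiomatised over $\PA$, the theorem covers $\CT^-$ itself. It also covers the extensions studied in \cite{wcislo}, by quantifier-free correctness, internal induction, or $\PS$. Some assumption on $\sigma$ is necessary. A least fixed point provides every model of $\PA$ with a \emph{positive} compositional truth predicate, and by Tarski's theorem $\PA$ does not define one.

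Both theorems rest on the following construction, to which Section \ref{sec_construction} is devoted.

\begin{theorem}\label{th_model}
Every countable structure $M$ over $\PA$ has a recursively saturated elementary extension $N$ of cardinality $\aleph_1$ in which every sequentially coded set is definable. In particular, every truth class on $N$ is definable in $N$.
\end{theorem}

This is an analogue of the theorems of Kaufmann \cite{kaufmann} and Shelah \cite{shelah}, which provide models where all classes are definable. Every class is sequentially coded, so our conclusion is stronger. The difference is essential here: by Theorem \ref{th_ct0}, a truth class is a class only if it already satisfies $\CT_0$.

\begin{proof}[Proof of Theorem \ref{th_beth}]
The implications from 3 to 1 and from 1 to 2 are trivial. Assume 2, and let $M$ be a countable model of $U$. The extension $N$ from Theorem \ref{th_model} has a truth class satisfying $\sigma$, and this truth class is definable. After coding the parameters as one element, we see that $N$, and hence $M$, satisfies $\exists y\,\sigma[\tau(\cdot,y)]$ for some $\tau$.

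As $M$ was arbitrary, compactness yields formulae $\tau_0,\ldots,\tau_n$ such that $U$ proves $\bigvee_{i\leq n}\exists y\,\sigma[\tau_i(\cdot,y)]$. Then 3 holds for
\[
\tau(x,y)=\bigvee_{i\leq n}\bigl((y)_0=\num{i}\wedge\tau_i(x,(y)_1)\bigr).\qedhere
\]
\end{proof}

For theories with induction, the distinction between $\CT^-$ and $\CT$ disappears.

\begin{cor}
Let $U$ be a theory over $\PA$ with induction for its whole language. Every model of $U$ has a truth class iff $U$ defines, without parameters, a predicate satisfying $\CT$. In that case $U$ proves all arithmetical consequences of $\CT$.
\end{cor}

\begin{proof}
In item 3 of Theorem \ref{th_beth}, take the least suitable $y$. The predicate so defined inherits full induction from $U$.
\end{proof}

We turn to cofinal extensions. The next result says that in suitable models, the compositional axioms alone yield $\Delta_0$-induction.

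\begin{theorem}\label{th_nopathologies}
Every countable nonstandard $M\models\PA$ has a cofinal extension $K$ of cardinality at most $\aleph_1$ such that every truth class on $K$ satisfies $\CT_0$.
\end{theorem}

\begin{proof}
Take $N\succeq M$ as in Theorem \ref{th_model}, and let $K$ be the initial segment of $N$ determined by $M$. By Gaifman's theorem, $M\preceq K\preceq N$. Let $T$ be a truth class on $K$, let $a\in M$ be nonstandard, and put $Z=T\cap[0,a)$.

We claim that $Z$ is sequentially coded in $N$. Given $s\in N$, take its first $a$ entries and replace those which are at least $a$ with the sentence $0\neq0$. Let $s'$ be the least code of the resulting sequence. In $M$ there is a bound for the least codes of sequences of length $a$ with entries below $a$. The same bound works in $N$, so $s'\in K$. For standard $j$ we have $(s)_j\in Z$ iff $(s')_j\in T$. The claim now follows from Proposition \ref{prop_smith} applied to $(K,T)$.

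Hence $Z$ is definable in $N$. Being a subset of $[0,a)$, it has a code below $2^a$, and this code lies in $K$. Since $M$ is cofinal in $K$, the set $T$ is a class of $K$, and Theorem \ref{th_ct0} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_cofinality}]
Assume 3, and let $K\models U$ be recursively saturated and of countable cofinality. Close a countable cofinal subset of $K$ under realisations of finitely satisfiable r.e.\ types. This gives a countable recursively saturated $M\preceq K$ which is cofinal in $K$. By 3, the theory $\Th(M)+\CT_0$ is consistent, so $M$ expands to a model of $\CT_0$ by Theorem \ref{th_classical}. By Proposition \ref{prop_cofinal}, so does $K$. This proves 2, which trivially implies 1.

Assume 1, and suppose that $U$ does not prove some arithmetical consequence $\phi$ of $\CT_0$. Let $M$ be a countable recursively saturated model of $U+\neg\phi$, and take $K$ as in Theorem \ref{th_nopathologies}. Then $K$ has countable cofinality and, by the Smoryński--Stavi theorem, is recursively saturated. So it has a truth class. That truth class satisfies $\CT_0$, whence $K\models\phi$. This contradicts $M\preceq K$.
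\end{proof}

For instance, every countable recursively saturated model of $\PA+\neg\textnormal{Con}(\PA)$ has a truth class, but some cofinal extension of it has none. More generally, we can characterise propositional soundness without mentioning tautologies, proofs, or induction.

\begin{cor}\label{cor_ps}
A countable model of $\PA$ has a truth class satisfying $\PS$ iff all its cofinal extensions have truth classes.
\end{cor}

\begin{proof}
One direction is Proposition \ref{prop_cofinal}. For the other, we may assume that the model $M$ is nonstandard. It is a cofinal extension of itself, so it is recursively saturated by Lachlan's theorem. By Theorem \ref{th_nopathologies}, the theory $\Th(M)+\CT_0$ is consistent. Hence $M$ expands to a model of $\CT_0$.
\end{proof}

\begin{cor}
Call a theory over $\PA$ \df{cofinally stable} if the arithmetical parts of its models are closed under cofinal extensions. Then $\CT_0$ is cofinally stable, and every cofinally stable extension of $\CT^-$ proves all arithmetical consequences of $\CT_0$.
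\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop_cofinal}. For the second, apply Theorem \ref{th_nopathologies} to the arithmetical part of each countable nonstandard model of the theory.
\end{proof}

\section{The construction of the model}\label{sec_construction}

We now prove Theorem \ref{th_model}. The model will be the union of a continuous chain $(X_\alpha)_{\alpha<\omega_1}$, where each $X_\alpha$ has the form $\{(s_\alpha)_j\mid j\in\omega\}$. A sequentially coded set then has a local definition on each $X_\alpha$. We will make such local definitions disagree with one another whenever we can. Where we cannot, one of them can be replaced by a definition with earlier parameters.

Fix $M$. Add to its language constants for its elements and a symbol for $(s)_j$. Throughout this section, implication between formulae is understood modulo $\Th(M)$.

\subsection{Large types}

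For each $\alpha<\omega_1$, take a \df{block} of variables $v_{\alpha,i}$, $i\in\omega$, and write $s_\alpha$ for $v_{\alpha,0}$. Let $F\subset\omega_1$ be finite. An \df{$F$-type} is an r.e.\ set of formulae with finitely many nonlogical symbols and finitely many free variables, all from the blocks in $F$. For an $F$-type $\Pi(x)$ or an $F$-formula $\theta(x)$, we allow one more free variable $x$. We tacitly close all types under finite conjunctions and rename bound variables when needed. If $|F|=|F'|$, the order isomorphism turns each $F$-type into an $F'$-type, its \df{copy}.

For natural numbers $k\leq n$, let $\Q^{k,n}_\alpha\phi$ be the formula
\[
\exists u_0\ldots u_{k-1}\ \forall u_k\ldots u_{n-1}\ \exists \bar v_\alpha\Bigl(\bigwedge_{j<n}(s_\alpha)_j=u_j\wedge\phi\Bigr).
\]
Here the $u_j$ are fresh, and $\bar v_\alpha$ consists of $s_\alpha$ and the other variables of block $\alpha$ which are free in $\phi$. Thus we choose $k$ entries of $s_\alpha$, an opponent chooses the next $n-k$, and we must still be able to satisfy $\phi$. For $F=\{\alpha_1<\cdots<\alpha_m\}$ and a type $\Psi$, put
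\[
\Q^{k,n}_F=\Q^{k,n}_{\alpha_1}\cdots\Q^{k,n}_{\alpha_m},\qquad
\Q^k_F\Psi=\{\Q^{k,n}_F\psi\mid\psi\in\Psi,\ n\geq k\}.
\]

\begin{lemma}\label{lem_q}
The following hold for formulae with arbitrary free variables.
\begin{enumerate}
\item If $\phi$ implies $\psi$, then $\Q^{k,n}_F\phi$ implies $\Q^{k,n}_F\psi$. If no variable from the blocks in $F$ is free in $\chi$, then $\Q^{k,n}_F\chi\equiv\chi$ and $\Q^{k,n}_F(\chi\wedge\phi)\equiv\chi\wedge\Q^{k,n}_F\phi$.
\item If $k\leq k'\leq n'\leq n$, then $\Q^{k,n}_F\phi$ implies $\Q^{k',n'}_F\phi$.
\item If $k\leq n\leq n'$, then $\Q^{k,n'}_F\phi\wedge\neg\Q^{k,n}_F\psi$ implies $\Q^{n,n'}_F(\phi\wedge\neg\psi)$.
\item If $\psi_0\in\Psi$, then $\Q^k_F\Psi\cup\{\neg\Q^{k,n}_F(\psi_0\wedge\chi)\}$ implies $\Q^n_F(\Psi\cup\{\neg\chi\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 are immediate for one block, since every finite sequence has a code. They follow for all $F$ by induction.

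Consider 3 for one block. Take $u_0,\ldots,u_{k-1}$ witnessing the first conjunct. By the second conjunct, there are $u_k,\ldots,u_{n-1}$ such that $\psi$ fails whenever $s_\alpha$ begins with $u_0,\ldots,u_{n-1}$. These $n$ entries witness the conclusion. For $F=\{\alpha\}\cup F'$ with $\alpha<\min F'$, apply the one-block case to $\Q^{k,n'}_{F'}\phi$ and $\Q^{k,n}_{F'}\psi$, and then use the induction hypothesis and 1.

For 4, apply 3 to $\psi\wedge\psi_0$ and $\psi_0\wedge\chi$, for each $\psi\in\Psi$ and $n'\geq n$.
\end{proof}

\begin{definition}
An $F$-type $\Gamma$ is \df{$k$-large} if $M\models\Q^k_F\Gamma$. It is \df{large} if it is $k$-large for some $k$.
\end{definition}

By Lemma \ref{lem_q}, a $k$-large type is $k'$-large for all $k'\geq k$, and largeness is unaffected by adding unused blocks to $F$. Copies of large types are large. By compactness, so is any type implied by a large type. Every large type is finitely satisfiable in $M$.

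We say that a type $\Pi(x)$ is \df{below $\alpha$} if its free variables other than $x$ come from blocks $\beta<\alpha$, except that $s_\alpha$ may occur inside finitely many terms $(s_\alpha)_j$ with $j\in\omega$.

\begin{lemma}\label{lem_extension}
Let $\Gamma$ be a large $F$-type.
\begin{enumerate}
\item[(a)] Let $\Pi$ be an $F$-type. Then $\Gamma\cup\Pi$ is large, or $\Gamma\cup\{\neg\pi\}$ is large for some $\pi\in\Pi$.
\item[(b)] Let $\alpha\in F$, and let $\Pi(x)$ be an $F$-type below $\alpha$. Then $\Gamma\cup\Pi((s_\alpha)_j)$ is large for some $j$, or $\Gamma\cup\{\neg\exists x\,\pi\}$ is large for some $\pi\in\Pi$.
\item[(c)] Let $\alpha\in F$, $\alpha\neq\min F$, and $j\in\omega$. Then $\Gamma\cup\{(s_\alpha)_j=v_{\beta,i}\}$ is large for some $i$ and some $\beta<\alpha$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ be $k$-large. If $\Gamma\cup\Pi$ is not $k$-large, then $M\models\neg\Q^{k,n}_F(\phi\wedge\pi)$ for some $\phi\in\Gamma$, $\pi\in\Pi$, and $n$. By Lemma \ref{lem_q}(4), $\Gamma\cup\{\neg\pi\}$ is $n$-large.

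(b) By (a), we may assume that $\Gamma\cup\{\exists x\,\pi\mid\pi\in\Pi\}$ is $k$-large. Increase $k$ so that $s_\alpha$ occurs in $\Pi$ only in terms $(s_\alpha)_j$ with $j<k$. Fix $\phi\in\Gamma$, $\pi\in\Pi$, and $n>k$, and consider the true sentence $\Q^{k,n}_F(\phi\wedge\exists x\,\pi)$.

Once the blocks before $\alpha$ and the entries $u_0,\ldots,u_{k-1}$ of $s_\alpha$ have been chosen, all parameters of $\pi$ are fixed and $\exists x\,\pi$ holds. The next entry $u_k$ is universally quantified, so we may take it to be a witness for $\pi$. Applying Lemma \ref{lem_q}(2) to the other blocks, we get $\Q^{k+1,n}_F(\phi\wedge\pi((s_\alpha)_k))$. Thus $\Gamma\cup\Pi((s_\alpha)_k)$ is $(k+1)$-large.

(c) Let $\Gamma$ be $k$-large with $k>j$. Let $\beta$ be the predecessor of $\alpha$ in $F$, and take $i>0$ such that $v_{\beta,i}$ is not free in $\Gamma$. In the prefix $\Q^{k,n}_F$, the quantifiers $\exists\bar v_\beta$ are immediately followed by the quantifiers $\exists u_0\ldots u_{k-1}$ of block $\alpha$. So we may give $v_{\beta,i}$ the value of $u_j$.
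\end{proof}

We call the data in (a), (b), and (c), namely $\Pi$, $(\alpha,\Pi(x))$, and $(\alpha,j)$, \df{requests} on $F$. A type \df{meets} a request if it contains one of the corresponding additions to $\Gamma$. A request on a subset of $F$ is also a request on $F$.

\subsection{Amalgamation}

Let $R<I<J$ be finite sets of countable ordinals, each lying entirely below the next, with $|I|=|J|$. A \df{task} is a tuple $(\delta,\varepsilon,\theta,\theta')$ such that
\begin{itemize}
\item $\delta\in R\cup I$, $\varepsilon\in I$, and $\delta\leq\varepsilon$;
\item $\theta(x)$ is an $(R\cup I)$-formula, and $\theta'(x)$ is an $(R\cup J)$-formula.
\end{itemize}
The task asks us to make $\theta$ and $\theta'$ disagree at some $(s_\delta)_j$. The following lemma is the core of the proof.

\begin{lemma}\label{lem_amalgam}
Let $\Gamma$ be a large $(R\cup I)$-type, let $\Gamma'$ be its copy on $R\cup J$, and fix finitely many tasks. There is a large $(R\cup I\cup J)$-type $\Delta\supseteq\Gamma\cup\Gamma'$ such that each of these tasks $(\delta,\varepsilon,\theta,\theta')$ satisfies one of the following.
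\begin{enumerate}
\item[(i)] For some term $a=(s_\delta)_j$, the type $\Delta$ implies $\theta(a)\equiv\neg\theta'(a)$.
\item[(ii)] There is an $(R\cup I)$-type $\Pi(x)$ below $\varepsilon$ such that for every term $a=(s_\delta)_j$ and every $\pi\in\Pi$, neither of the following types is large:
\[
\Delta\cup\{\neg\theta(a)\}\cup\Pi(a),\qquad \Delta\cup\{\theta(a),\neg\pi(a)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(\Phi,\Psi)$ \df{good} if $\Phi$ is a large $(R\cup I)$-type, $\Psi$ is an $(R\cup I\cup J)$-type, and $\Phi$ implies $\Q^k_J\Psi$ for some $k$. In that case $\Phi\cup\Psi$ is large. Indeed, for sufficiently big $k$ and all $\phi\in\Phi$, $\psi\in\Psi$, $n\geq k$, the model $M$ satisfies $\Q^{k,n}_{R\cup I}(\phi\wedge\Q^{k,n}_J\psi)$. This is equivalent to $\Q^{k,n}_{R\cup I\cup J}(\phi\wedge\psi)$.

Let $\Gamma$ be $k$-large. We start with $\Phi=\Gamma\cup\Q^k_J\Gamma'$ and $\Psi=\Gamma'$. To see that this pair is good, let $\phi'$ be the copy of $\phi\in\Gamma$. The formulae $\Q^{k,n}_J\phi'$ and $\Q^{k,n}_I\phi$ differ only in their bound variables. Therefore
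\[
\Q^{k,n}_R\Q^{k,n}_I(\phi\wedge\Q^{k,n}_J\phi')\ \equiv\ \Q^{k,n}_R\Q^{k,n}_I\phi,
\]
and the right-hand side is true in $M$. Every member of $\Phi$ follows from $\phi\wedge\Q^{k,n}_J\phi'$ for some $\phi\in\Gamma$ and all sufficiently big $n$. So $\Phi$ is $k$-large.

We treat the tasks in nondecreasing order of $\varepsilon$, enlarging the good pair as we go. A task $(\delta,\varepsilon,\theta,\theta')$ will add to $\Psi$ at most one formula, either $\theta'((s_\delta)_j)$ or its negation. Suppose that we have reached this task and that $\Phi$ implies $\Q^k_J\Psi$. Put
\[
\Pi(x)=\{\Q^{k,n}_J(\psi\wedge\theta'(x))\mid\psi\in\Psi,\ n\geq k\}.
\]
Any finite conjunction of the displayed formulae follows from one of them. Apart from $x$ and variables from the blocks in $R$, these formulae depend only on the finitely many terms introduced by earlier tasks. Because of the order in which we proceed, $\Pi$ is below $\varepsilon$. There are three cases.

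\emph{Case 1: $\Phi\cup\{\neg\theta(a)\}\cup\Pi(a)$ is large for some $a=(s_\delta)_j$.} Take this type as the new $\Phi$, and add $\theta'(a)$ to $\Psi$. The new pair is good by the definition of $\Pi$.

\emph{Case 2: $\Phi\cup\{\theta(a),\neg\pi(a)\}$ is large for some $a=(s_\delta)_j$ and $\pi\in\Pi$.} We may assume that $\pi$ is one of the displayed formulae. Take this type as the new $\Phi$, and add $\neg\theta'(a)$ to $\Psi$. The new pair is good by Lemma \ref{lem_q}(4).

\emph{Case 3: neither holds.} Leave the pair unchanged.

After the last task, let $\Delta=\Phi\cup\Psi$. Cases 1 and 2 give (i). Case 3 gives (ii), since a type which is not large has no large extension.
\end{proof}

\subsection{From finite sets to $\omega_1$}

To reach $\omega_1$ by amalgamating finite sets, we use a form of Velleman's simplified $(\omega,1)$-morass \cite{velleman}, or of Todorčević's construction scheme \cite{todorcevic}.

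Fix natural numbers $r_k\leq k$ which take every value infinitely often. Put $m_0=1$ and $m_{k+1}=2m_k-r_k$, so that $m_{k+1}>m_k>k$. A set of $m_k$ ordinals has \df{level} $k$. A set $F$ of level $k+1$ splits uniquely as $R\cup I\cup J$ with $R<I<J$, $|R|=r_k$, and $|I|=|J|$. Its \df{left half} $R\cup I$ and \df{right half} $R\cup J$ have level $k$. We write $E\unlhd F$ if $E$ is obtained from $F$ by passing to a half zero or more times.

\begin{definition}
A \df{scheme} on an ordinal $\lambda$ is a family of finite sets, each of some level, which has union $\lambda$ and is downward closed and upward directed under $\unlhd$.
\end{definition}

\begin{theorem}[Essentially Velleman]\label{th_scheme}
There is a scheme $\F$ on $\omega_1$. If $E,G\in\F$ and $|E|\leq|G|$, then $E\cap G$ is an initial segment of $E$.
\end{theorem}

Since the formulations in the literature vary, we include a proof in Appendix A.

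\begin{proof}[Proof of Theorem \ref{th_model}]
Up to copies, there are only countably many requests and formulae $\theta(x)$ on finite sets of ordinals. Number them, so that two of them have the same \df{index} iff they are copies of each other. On the subsets of a fixed finite set there are only finitely many objects of index at most $k$.

We define large types $\Gamma_k$ on the sets $m_k=\{0,\ldots,m_k-1\}$, starting with $\Gamma_0=\{0=0\}$. The left half of $m_{k+1}$ is $m_k$. Apply Lemma \ref{lem_amalgam} to $\Gamma_k$ and to all tasks whose two formulae have index at most $k$ on some subsets of the respective halves. Then use Lemma \ref{lem_extension} to meet all requests of index at most $k$ on subsets of $m_{k+1}$. The result is $\Gamma_{k+1}$.

Let $\F$ be a scheme on $\omega_1$. For $F\in\F$ of level $k$, let $\Gamma_F$ be the copy of $\Gamma_k$ on $F$. If $E\unlhd F$, then $\Gamma_E\subseteq\Gamma_F$. Since $\F$ is directed, $\Th(M)\cup\bigcup_{F\in\F}\Gamma_F$ has a model $N^*\succeq M$, where we read the variables as constants. Every finite subset of $\omega_1$ lies in members of $\F$ of arbitrarily high level, so every request is met by some $\Gamma_F$. Put
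\[
X_\alpha=\{(s_\alpha)_j\mid j\in\omega\}\subseteq N^*,\qquad N=\bigcup_{\alpha<\omega_1}X_\alpha.
\]
The three kinds of requests have the following effects.
\begin{enumerate}
\item[(A)] Every $F$-type which is true in $N^*$ is contained in some $\Gamma_G$, and so is large.
\item[(B)] Every type $\Pi(x)$ below $\alpha$ which is finitely satisfiable in $N^*$ is realised in $X_\alpha$. Hence $X_\alpha$ is a recursively saturated elementary substructure of $N^*$. It contains $M$ and all $v_{\beta,i}$ with $\beta<\alpha$.
\item[(C)] For $\alpha>0$, we have $X_\alpha=\{v_{\beta,i}\mid\beta<\alpha,\ i\in\omega\}$.
\end{enumerate}
If $\beta<\alpha$, then $s_\beta\in X_\alpha$, so $X_\beta\subseteq X_\alpha$. The inclusion is proper, because $s_\beta+1\notin X_\beta$. By (C), the chain is continuous. Thus $N$ is a recursively saturated elementary extension of $M$ of cardinality $\aleph_1$.

Suppose, towards a contradiction, that $Z\subseteq N$ is sequentially coded and undefinable. Say that a formula $\theta(x)$ with parameters \df{traces} $Z$ on $X_\delta$ if $\theta(a)\equiv a\in Z$ for all $a\in X_\delta$. There is always such a formula. Indeed, if $j\in e\equiv(s_\delta)_j\in Z$ for all standard $j$, we can take
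\begin{equation}\label{eq_trace}
\text{``the least $j$ with $(s_\delta)_j=x$ satisfies $j\in e$.''}
\end{equation}

\emph{Step 1: choosing minimal definitions.} Let $C$ be the set of $\delta$ such that no formula with parameters in $X_\delta$ traces $Z$ on $X_\delta$. This set is unbounded in $\omega_1$. To see this, start from any $\delta_0$ and choose $\delta_{n+1}>\delta_n$ so that each of the countably many formulae over $X_{\delta_n}$ disagrees with $Z$ somewhere in $X_{\delta_{n+1}}$. By continuity, $\sup_n\delta_n\in C$.

For $\delta\in C$, consider the least $\eta$ such that some formula $\theta_\delta$ over $X_\eta$ traces $Z$ on $X_\delta$. Then $\eta>\delta$, and $\eta$ is a successor by continuity. Write $\eta=\varepsilon_\delta+1$. Thus $\delta\leq\varepsilon_\delta$, and
\begin{equation}\label{eq_minimal}
\text{no formula over $X_{\varepsilon_\delta}$ traces $Z$ on $X_\delta$.}
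\end{equation}
By (C), we may regard $\theta_\delta$ as a formula on a finite subset of $\varepsilon_\delta+1$ which contains $\delta$ and $\varepsilon_\delta$. Choose $E_\delta\in\F$ containing this subset, of level at least the indices of $\theta_\delta$ and $\neg\theta_\delta$.

\emph{Step 2: finding two definitions which were compared.} For uncountably many $\delta\in C$, the set $E_\delta$ has the same level $l$, and $\varepsilon_\delta$ has the same position in it. Among these, choose $\delta$ and $\delta'$ with $\varepsilon_\delta<\delta'$. Denote the associated objects by $\varepsilon,\theta,E$ and $\varepsilon',\theta',E'$. Note that $\varepsilon<\varepsilon'$.

Let $F\in\F$ have the least level among the members containing both $\varepsilon$ and $\varepsilon'$. This level exceeds $l$. Otherwise $F\cap E'$ would be an initial segment of $F$, so that $\varepsilon\in E'$. As $E\cap E'$ is an initial segment of both $E$ and $E'$, the ordinal $\varepsilon$ would have the same position in $E'$ as in $E$. But that position is occupied by $\varepsilon'$.

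So $F=R\cup I\cup J$ has level $k+1$ for some $k\geq l$. Neither half contains both ordinals, so $\varepsilon\in I$ and $\varepsilon'\in J$. By Theorem \ref{th_scheme},
\[
E\cap(\varepsilon+1)\subseteq R\cup I,\qquad E'\cap(\varepsilon'+1)\subseteq R\cup J.
\]
Therefore $(\delta,\varepsilon,\theta,\theta')$ and $(\delta,\varepsilon,\neg\theta,\neg\theta')$ are copies of tasks treated in the definition of $\Gamma_{k+1}$.

Both $\theta$ and $\theta'$ trace $Z$ on $X_\delta$, so alternative (i) of Lemma \ref{lem_amalgam} fails for both tasks. Let $\Pi^+(x)$ and $\Pi^-(x)$ be the respective types given by (ii). They are below $\varepsilon$, so they are types over finitely many parameters from $X_\varepsilon$. The copy of $\Delta$ is contained in $\Gamma_F$ and hence true. By (A), the types displayed in (ii) are not true, since they are not large. It follows that for all $a\in X_\delta$,
\begin{equation}\label{eq_types}
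a\in Z\iff N\models\Pi^+(a),\qquad a\notin Z\iff N\models\Pi^-(a).
\end{equation}

\emph{Step 3: lowering the parameters.} Suppose first that $\delta=\varepsilon$. By \eqref{eq_types}, the type $\Pi^+\cup\Pi^-$ is omitted in the recursively saturated model $X_\delta$. Hence some $\pi^+\in\Pi^+$ and $\pi^-\in\Pi^-$ have no common solution. Then $\pi^+$ traces $Z$ on $X_\delta$, contrary to \eqref{eq_minimal}.

Suppose now that $\delta<\varepsilon$, so that $s_\delta\in X_\varepsilon$. Consider the formulae
\[
\num{j}\in y\rightarrow\pi^+((s_\delta)_j),\qquad \num{j}\notin y\rightarrow\pi^-((s_\delta)_j),
\]
for $j\in\omega$, $\pi^+\in\Pi^+$, and $\pi^-\in\Pi^-$. They form an r.e.\ type in $y$ over finitely many parameters from $X_\varepsilon$, and it is finitely satisfiable by \eqref{eq_types}. Let $e\in X_\varepsilon$ realise it. By \eqref{eq_types} again, $j\in e\equiv(s_\delta)_j\in Z$ for all standard $j$. So \eqref{eq_trace} is a formula over $X_\varepsilon$ which traces $Z$ on $X_\delta$, once more contrary to \eqref{eq_minimal}.

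Thus every sequentially coded subset of $N$ is definable. The claim about truth classes follows by Proposition \ref{prop_smith}.
\end{proof}

\section*{Appendix A: The existence of schemes}

The argument below adapts the usual construction, see \cite{velleman,todorcevic}. For $\beta\in E$, the set $E\setminus\beta$ consists of the elements of $E$ which are at least $\beta$. For $\lambda\geq\beta$, we put
\[
E[\beta\to\lambda]=(E\cap\beta)\cup[\lambda,\lambda+|E\setminus\beta|).
\]
Order isomorphisms preserve $\unlhd$, a fact which we use without further mention.

\begin{lemma}\label{lem_finite} \
\begin{enumerate}
\item If $E,G\unlhd F$ and $|E|\leq|G|$, then $E\cap G$ is an initial segment of $E$.
\item If $\beta\in E\unlhd F$, then there is $E^*\unlhd F$ such that $|E^*|=|E|$, $E^*\cap\beta=E\cap\beta$, and $E^*\setminus\beta$ is an initial segment of $F\setminus\beta$.
\item If $\beta\in E\unlhd F$ and $\lambda\geq\beta$, then $E[\beta\to\lambda]\unlhd F[\beta\to\lambda]$.
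\end{enumerate}
\end{lemma}

\begin{proof}
We prove 1 by induction on the level of $F$. The case $G=F$ is trivial, and the induction hypothesis covers the case where $E$ and $G$ come from the same half of $F=R\cup I\cup J$. Otherwise, let $G^*$ be the copy of $G$ in the half from which $E$ comes. Then $E\cap G=(E\cap G^*)\cap(E\cap R)$, an intersection of two initial segments of $E$.

For 2, descend from $F$ to the level of $E$, taking the left half if it contains $\beta$ and the right half otherwise. The resulting set $E^*$ contains $\beta$, and $E^*\setminus\beta$ is an initial segment of $F\setminus\beta$. By 1, $E^*\cap\beta=E\cap\beta$.

For 3, observe that the isomorphism from $F$ onto $F[\beta\to\lambda]$ maps $E^*$ onto $E[\beta\to\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_scheme}]
The claim about intersections follows from directedness and Lemma \ref{lem_finite}(1). For existence, we build an increasing sequence of schemes on the limit ordinals $\lambda$ with $\omega\leq\lambda\leq\omega_1$, each with the following property.
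\begin{itemize}
\item[($\dagger$)] If $\beta\in E\in\F$, then there is $F=R\cup I\cup J\in\F$ with $E\unlhd R\cup I$ and $\beta=\min I$.
\end{itemize}
On $\omega$, take all $E$ such that $E\unlhd m_k$ for some $k$. Here ($\dagger$) holds because $r_k=\beta$ for infinitely many $k$. At limits of limit ordinals, take unions.

Suppose that $\F$ is given on a countable $\lambda$. We choose pairs $\beta_i\in E_i\in\F$ so that the sets $G_i=E_i[\beta_i\to\lambda]$ satisfy $G_i\unlhd G_{i+1}$. We start with $E_0=\{0\}$ and $\beta_0=0$, and use two kinds of steps.

\emph{Absorbing a set $D\in\F$.} Take $E\in\F$ with $D,E_i\unlhd E$. Apply ($\dagger$) to $\beta_i$ and $E$, obtaining $F=R\cup I\cup J$. Put $E_{i+1}=F$ and $\beta_{i+1}=\min J$. The left half of $G_{i+1}$ is $R\cup I$, so $D\unlhd G_{i+1}$. The right half is $(R\cup I)[\beta_i\to\lambda]$, so $G_i\unlhd G_{i+1}$ by Lemma \ref{lem_finite}(3).

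\emph{Securing \textnormal{($\dagger$)} for an ordinal $\beta\in G_i$.} Apply Lemma \ref{lem_finite}(2) to $\beta_i$, $E_i$, and a member of $\F$ above $E_i$ which contains the interval $[\beta_i,\beta_i+|E_i|)$. This shows that $E_i[\beta_i\to\beta_i]\in\F$. Replacing $E_i$ with this set does not change $G_i$, so we may assume that $E_i\setminus\beta_i$ is an interval of ordinals. Let $\beta^*\in E_i$ correspond to $\beta\in G_i$. Apply ($\dagger$) to $\beta^*$ and $E_i$, obtaining $F$, and put $E_{i+1}=F$ and $\beta_{i+1}=\beta_i$. The isomorphism from $F$ onto $G_{i+1}$ maps $E_i$ onto $G_i$. Hence $G_{i+1}$ witnesses ($\dagger$) for $\beta$ and $G_i$. If $\beta=\lambda$, then moreover $G_{i+1}\setminus\lambda$ is strictly longer than $G_i\setminus\lambda$.

Arrange the steps so that every $D\in\F$ is absorbed, and the second step is performed infinitely often for every ordinal which appears in some $G_i$. Then $\{E\mid E\unlhd G_i\text{ for some }i\}$ is a scheme on $\lambda+\omega$ which contains $\F$ and satisfies ($\dagger$).
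\end{proof}

\section*{Appendix B: $\CT_0$ in cofinal extensions}

\begin{proof}[Proof of Proposition \ref{prop_cofinal}]
Let $(M,T)\models\CT_0$, and let $K$ be a cofinal extension of $M$. For $a\in M$, let $t_a\in M$ code $T\cap[0,a)$. Put
\[
T'=\{x\in K\mid K\models x\in t_a\text{ for some }a\in M\}.
\]
By elementarity, $t_a$ codes $T'\cap[0,a)$ in $K$. So $T'$ is a class consisting of sentences. By Theorem \ref{th_ct0}, it remains to check axioms 1--5.

Consider any of these axioms other than the left-to-right implication in 4, and restrict its universally quantified variables to values below some $a\in M$. It then applies the truth predicate only to sentences below some $b\in M$. It is therefore an arithmetical statement about $a$ and $t_b$, and it passes from $M$ to $K$. Since $M$ is cofinal in $K$, the unrestricted axiom holds for $T'$.

The remaining implication can be treated in the same way once we bound the witnesses. Let $(\exists v_i\,\phi_i)_{i<d}$ list in $M$ the existential sentences below $a$, and let $w$ be a fresh variable. In the sense of $M$, the theory $\PA$ proves
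\[
\exists w\bigwedge_{i<d}\bigl(\exists v_i\,\phi_i\rightarrow\exists v_i\,(v_i<w\wedge\phi_i)\bigr).
\]
By Theorem \ref{th_ct0}, this sentence is in $T$. Hence so is its instance for some numeral $\num{c}$, and, by the same theorem, so is each conjunct of that instance. Thus every existential sentence in $T\cap[0,a)$ has a true numerical instance with a witness below $c$. For sufficiently big $b\in M$, this is an arithmetical statement about $a$, $c$, and $t_b$, so it also holds in $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cies10} C. Cieśliński, Deflationary truth and pathologies, \emph{Journal of Philosophical Logic} 39 (2010), 325--337.

\bibitem{cies26} C. Cieśliński, Nonconservativity of $\CT^-+\PS$ over $\PA$, arXiv:2612.11590 (2026).

\bibitem{ep} A. Enayat and F. Pakhomov, Truth, disjunction, and induction, \emph{Archive for Mathematical Logic} 58 (2019), 753--766.

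\bibitem{kaufmann} M. Kaufmann, A rather classless model, \emph{Proceedings of the American Mathematical Society} 62 (1977), 330--333.

\bibitem{kaye} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{kossak} R. Kossak, Four problems concerning recursively saturated models of arithmetic, \emph{Notre Dame Journal of Formal Logic} 36 (1995), 519--530.

\bibitem{kw} R. Kossak and B. Wcisło, Disjunctions with stopping conditions, \emph{Bulletin of Symbolic Logic} 27 (2021), 231--253.

\bibitem{kotlarski83} H. Kotlarski, On cofinal extensions of models of arithmetic, \emph{Journal of Symbolic Logic} 48 (1983), 253--262.

\bibitem{kotlarski86} H. Kotlarski, Bounded induction and satisfaction classes, \emph{Zeitschrift für mathematische Logik und Grundlagen der Mathematik} 32 (1986), 531--544.

\bibitem{kkl} H. Kotlarski, S. Krajewski, and A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981), 283--293.

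\bibitem{lachlan} A. H. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canadian Mathematical Bulletin} 24 (1981), 295--297.

\bibitem{lelyk} M. Łełyk, Model theory and proof theory of the global reflection principle, \emph{Journal of Symbolic Logic} 88 (2023), 738--779.

\bibitem{lw} M. Łełyk and B. Wcisło, Models of weak theories of truth, \emph{Archive for Mathematical Logic} 56 (2017), 453--474.

\bibitem{universal} M. Łełyk and B. Wcisło, Universal properties of truth, arXiv:2304.00370 (2023).

\bibitem{schmerl} J. H. Schmerl, Recursively saturated, rather classless models of Peano arithmetic, in \emph{Logic Year 1979--80}, Lecture Notes in Mathematics 859, Springer, 1981, 268--282.

\bibitem{shelah} S. Shelah, Models with second order properties II. Trees with no undefined branches, \emph{Annals of Mathematical Logic} 14 (1978), 73--87.

\bibitem{smith} S. T. Smith, Nonstandard definability, \emph{Annals of Pure and Applied Logic} 42 (1989), 21--43.

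\bibitem{ss} C. Smoryński and J. Stavi, Cofinal extension preserves recursive saturation, in \emph{Model Theory of Algebra and Arithmetic}, Lecture Notes in Mathematics 834, Springer, 1980, 338--345.

\bibitem{todorcevic} S. Todorčević, A construction scheme for non-separable structures, \emph{Advances in Mathematics} 313 (2017), 564--589.

\bibitem{velleman} D. Velleman, $\omega$-morasses, and a weak form of Martin's axiom provable in ZFC, \emph{Transactions of the American Mathematical Society} 285 (1984), 617--627.

\bibitem{wcislo} B. Wcisło, Compositional truth with propositional tautologies and quantifier-free correctness, \emph{Archive for Mathematical Logic} 63 (2024), 239--257; arXiv:2011.06940.

\end{thebibliography}

\end{document}
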